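\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newcommand{\A}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Convex sets and factorization in the completed positive cone of a von Neumann algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Andruchow and Larotonda factored the positive invertible elements of a finite von Neumann algebra along a Lie triple system, assuming that the system has an orthogonal supplement in the algebra. We remove this assumption by working in the complete cone $e^{L^2_h}$, for any semifinite trace. We describe algebraically all the closed totally geodesic subsets $M=e^{\cH}$ of this cone through the identity, and prove the factorization for each of them. The nearest point map $\Pi_M$ satisfies $\Pi_M(e^{\Omega})=e^{P(\Omega)}$ for every closed, convex, unitarily invariant set $\Omega$, where $P$ is the linear projection onto $\cH$. This gives the optimal norm estimates for the factors. For a finite trace and $2\le p\le\infty$, the factorization takes place in $L^p$ if and only if $P$ is bounded on $L^p$. Examples show that this criterion fails for every $p<2$, and that for $p=\infty$ the factors need not depend continuously on the element.
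\end{abstract}

\section{Introduction}

Fix a von Neumann algebra $\A$ and a faithful, normal, semifinite trace $\tau$ on it. We write $L^p=L^p(\A,\tau)$, with $L^\infty=\A$, and the subscript $h$ indicates selfadjoint elements. For $1\le p\le\infty$ consider the cone and the distance
\[
\Sigma_p=e^{L^p_h},\qquad d_p(a,b)=\|\ln(a^{-1/2}ba^{-1/2})\|_p .
\]
Thus $\Sigma=\Sigma_\infty$ consists of the positive invertible elements of $\A$. When $\tau$ is finite, $(\Sigma,d_2)$ is the nonpositively curved space studied by E.~Andruchow and G.~Larotonda in \cite{al}. Their factorization theorem \cite[Theorem 5.4 and Corollary 5.5]{al} concerns a norm closed subspace $H\subset\A_h$ such that $[x,[x,y]]\in H$ for all $x,y\in H$. It says that if $\A_h=H\oplus S$ with $S$ orthogonal to $H$, then each $e^z\in\Sigma$ can be written in exactly one way as
\begin{equation}\label{fact}
e^z=e^{x/2}e^we^{x/2},\qquad x\in H,\ w\in S,
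\end{equation}
and $e^x$ is the point of $e^H$ nearest to $e^z$. Our aim is to prove (\ref{fact}) without the supplement, and to find the exact size of the factors.

\medskip

For matrices the supplement always exists, and (\ref{fact}) is due to G.D.~Mostow \cite{mostow}; see \cite{kl} for recent work in finite dimension. Larotonda \cite{lar} and A.B.~Tumpach \cite{tum} proved it for Hilbert--Schmidt operators. H.~Porta and L.~Recht \cite{pr} treated the range of a conditional expectation in a $C^*$-algebra, and C.~Conde and Larotonda \cite{cl1} extended their theorem to invariant projections of norm one in Banach--Lie groups of seminegative curvature.

Best approximation for the distances $d_p$ in a finite algebra was studied in \cite{cl2}, where a description of the completion of $\Sigma$ was asked for. L.~Bowen, B.~Hayes and Y.~Lin \cite{bhl} showed that for $p=2$ it is $\Sigma_2$, and that $\Sigma_2$ is a complete CAT(0) space for semifinite traces as well. Exponents $p\ge 2$ are considered in \cite{ghxz}. Closed convex subsets of $\Sigma_2$ therefore admit nearest points. This does not tell which sets are convex, nor whether the nearest point to a bounded operator is bounded.

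\medskip

Let $\cH$ be a closed subspace of $L^2_h$, let $P$ be the orthogonal projection onto it, and let $M=e^{\cH}$. As in \cite{al}, a set is called convex if it contains the whole geodesic through any two of its points. We prove the following.
\begin{enumerate}
\item $M$ is convex if and only if $e^{ix}ye^{-ix}+e^{-ix}ye^{ix}\in\cH$ for all $x,y\in\cH$, and every closed convex set through $1$ is of this form (Theorem \ref{convex}). The closure of any $H$ as above qualifies, supplemented or not, but $\cH$ need not contain any nonzero bounded operator.
\item For each such $\cH$, formula (\ref{fact}) gives a homeomorphism of $\cH\times\cH^\perp$ onto $\Sigma_2$. The nearest point map satisfies
\[
\Pi_M(e^\Omega)=e^{P(\Omega)}
\]
for every closed, convex, unitarily invariant $\Omega\subset L^2_h$ (Theorem \ref{main}).
\item For $1\le p,q\le\infty$, the best constants in $\|x\|_q\le C\|z\|_p$ and in $\|w\|_q\le C\|z\|_p$ are the corresponding norms of $P$ and of $1-P$ (Corollary \ref{sharp}).
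\item If $\tau$ is finite and $2\le p\le\infty$, all the elements of $\Sigma_p$ factor with $x,w\in L^p$ if and only if $P$ is bounded on $L^p_h$ (Theorem \ref{lp}). In particular the supplement in \cite{al} is necessary for bounded factors (Corollary \ref{nec}).
\item If $\tau$ is finite and $P$ is contractive on $\A_h$, the factorization holds for every $p\ge1$ (Proposition \ref{contr}). With $\|P\|$ arbitrarily close to $1$, both existence and uniqueness can fail for every $p<2$, and $\Pi_M$ can be discontinuous in the operator norm (Theorem \ref{counter}). So the constant $1$ in \cite{cl1} cannot be increased.
\end{enumerate}

\section{Main formula}

Let $L^0$ be the algebra of $\tau$-measurable operators. With convergence in measure it is a metrizable topological $*$-algebra, in which every $L^p$ embeds continuously. We use three standard facts; see \cite{fk} for the first and \cite{tik} for the second.
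\begin{itemize}
\item[(F1)] The norms $\|\cdot\|_p$, $1\le p\le\infty$, are lower semicontinuous on $L^0$. A bounded sequence in $L^2$ which converges in measure converges weakly to the same limit.
\item[(F2)] If $\phi$ is continuous on $\R$, then $x\mapsto\phi(x)$ is continuous from $L^0_h$ to $L^0$.
\item[(F3)] If $b_n\to b$ and $c_n\to c$ in measure, with $b_n,c_n$ contractions, and $z_n\to z$ in $L^p$, $p<\infty$, then $b_nz_nc_n\to bzc$ in $L^p$.
\end{itemize}
The third reduces by density to a bounded $z$ with supports of finite trace, and then to bounded convergence. By \emph{truncations} of $x\in L^0_h$ we mean the operators $\chi_N(x)$, where $\chi_N(\lambda)=\max(-N,\min(\lambda,N))$. They converge to $x$ in measure, and in $L^p$ if $x\in L^p$.

Let $\nu$ be the probability measure on $\R$ with density $\frac{\pi}{2}\cosh^{-2}(\pi s)$. Its Fourier transform is $\hat\nu(\lambda)=\frac{\lambda/2}{\sinh(\lambda/2)}$. Put
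\[
S_w(y)=\int_\R e^{isw}ye^{-isw}\,d\nu(s).
\]
This is defined when $w\in L^0_h$ and $y\in L^p$, $p<\infty$, and also when $w$ and $y$ are both bounded. If $w_t$ is a smooth curve in $\A_h$ and $a_t=e^{w_t}$, then
\begin{equation}\label{dlog}
\dot w_t=S_{w_t}\bigl(a_t^{-1/2}\dot a_ta_t^{-1/2}\bigr).
\end{equation}
Indeed, $a^{-1/2}\dot aa^{-1/2}=T_w(\dot w)$, where $T_w(y)=\int_{-1/2}^{1/2}e^{rw}ye^{-rw}dr$. If $w=\sum\lambda_ip_i$ has finite spectrum, then $S_w$ and $T_w$ multiply $p_iyp_j$ by $\hat\nu(\lambda_i-\lambda_j)$ and by its reciprocal. Hence $S_wT_w=1$, and this passes to every $w\in\A_h$ by norm approximation.

Fourier integrals of this type come from the work of F.~Hiai and H.~Kosaki \cite{hk}. The next lemma is an integrated form of the exponential metric increasing property \cite{bhatia}, valid for unbounded operators. Set
\[
\Phi(x,z)=\ln(e^{x/2}e^ze^{x/2})-x,\qquad x,z\in L^0_h .
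\]

\begin{lemm}\label{key}
Let $1\le p<\infty$, $x\in L^0_h$ and $z\in L^p_h$.
\begin{enumerate}
\item[(a)] $\Phi(x,z)$ lies in the closed convex hull in $L^p$ of $\{uzu^*:u\in\A\mbox{ unitary}\}$. In particular $\|\Phi(x,z)\|_q\le\|z\|_q$ for all $1\le q\le\infty$.
\item[(b)] $\Phi:L^0_h\times L^p_h\to L^p_h$ is continuous.
\item[(c)] $t^{-1}\Phi(x',tz)\to S_x(z)$ in $L^p$, as $t\to0$ and $x'\to x$ in measure.
\end{enumerate}
\end{lemm}
\begin{proof}
Put $w_r=\ln(e^{x/2}e^{rz}e^{x/2})$ and $u_r=e^{-w_r/2}e^{x/2}e^{rz/2}$. The operator $u_r$ is invertible in $L^0$ and $u_ru_r^*=1$, so it is a unitary of $\A$. Since
\[
2\sinh w_r=e^{x/2}e^{rz}e^{x/2}-e^{-x/2}e^{-rz}e^{-x/2},
\]
(F2) shows that $w_r$ and $u_r$ are continuous in measure as functions of $(x,z,r)$. We claim that
\begin{equation}\label{formula}
\Phi(x,z)=\int_0^1S_{w_r}(u_rzu_r^*)\,dr .
\end{equation}
By (F3) and dominated convergence, the right side is continuous from $L^0_h\times L^p_h$ to $L^p_h$. For bounded $x$ and $z$, the integrand equals $\dot w_r$ by (\ref{dlog}), so (\ref{formula}) holds. Passing to the limit along truncations gives it in general. This proves (b) and the first part of (a), and the inequality follows from (F1). For (c), apply (\ref{formula}) to $(x',tz)$ and divide by $t$. In the limit $w_r\to x$ and $u_r\to1$ in measure, and (F3) applies again.
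\end{proof}

\section{Geodesic distance}

Let $G_p=\{e^xu:x\in L^p_h,\ u\in\A\mbox{ unitary}\}$. By polar decomposition, this is the set of invertible $g\in L^0$ such that $gg^*\in\Sigma_p$. The geodesic through $a,b\in\Sigma_p$ is
\[
\delta_{a,b}(t)=a^{1/2}(a^{-1/2}ba^{-1/2})^ta^{1/2},\qquad t\in\R .
\]
For $p=2$ the following description is that of \cite{bhl}; see also \cite{ghxz}. Lemma \ref{key} gives a short proof for all $p$.

\begin{prop}\label{metric}
Let $1\le p<\infty$. Then $G_p$ is a group, and it acts transitively on $\Sigma_p$ by $a\mapsto gag^*$, preserving $d_p$ and the geodesics. The space $(\Sigma_p,d_p)$ is a complete metric space, $\exp:L^p_h\to\Sigma_p$ is a homeomorphism, and
\begin{equation}\label{emi}
\|x-z\|_p\le d_p(e^x,e^z).
\end{equation}
Moreover $\Sigma_2$ is a CAT(0) space.
\end{prop}
\begin{proof}
We have $\ln(e^xue^zu^*e^x)=2x+\Phi(2x,uzu^*)\in L^p$ for $x,z\in L^p_h$. Thus $G_p$ preserves $\Sigma_p$ and is closed under products. It contains $(e^xu)^{-1}=e^{-u^*xu}u^*$, and transitivity is clear. Write $ga^{1/2}=(gag^*)^{1/2}u$ with $u$ unitary. Replacing $(a,b)$ by $(gag^*,gbg^*)$ conjugates $a^{-1/2}ba^{-1/2}$ by $u$, so $d_p$ and the geodesics are preserved. Next,
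\begin{equation}\label{dist}
d_p(e^x,e^z)=\|\Phi(-x,z)-x\|_p\le\|x\|_p+\|z\|_p,
\end{equation}
and $d_p(1,e^z)=d_p(e^z,1)=\|z\|_p$. By transitivity, $d_p$ is symmetric and satisfies the triangle inequality. If $w=\ln(e^{-x/2}e^ze^{-x/2})$, then $z-x=\Phi(x,w)$, which gives (\ref{emi}). By (\ref{dist}) and Lemma \ref{key}(b), $z_n\to z$ in $L^p$ implies $d_p(e^{z},e^{z_n})\to0$. Together with (\ref{emi}), this shows that $\exp$ is a homeomorphism and that $\Sigma_p$ is complete.

Finally let $p=2$ and $m=\delta_{b,c}(1/2)$. Acting with $G_2$ we may take $m=1$, $b=e^{-v}$ and $c=e^v$. For $a=e^z$, (\ref{emi}) gives
\[
d_2(a,b)^2+d_2(a,c)^2\ge\|z+v\|_2^2+\|z-v\|_2^2=2d_2(a,m)^2+\tfrac12d_2(b,c)^2 .
\]
This is the Bruhat--Tits inequality, which characterizes CAT(0) spaces among geodesic spaces \cite[II.1.9]{bh}.
\end{proof}

In particular, for a finite trace, $\Sigma_p$ is the completion of $(\Sigma,d_p)$ for every $1\le p<\infty$.

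\section{Convex sets}

A set $M\subset\Sigma_2$ is \emph{convex} if $\delta_{a,b}(\R)\subset M$ for all $a,b\in M$. Double brackets of elements of $L^2$ need not be integrable, so we use the Lie triple condition in an integrated form.

\begin{defi}
A closed real subspace $\cH\subset L^2_h$ is a \emph{Lie triple system} if
\[
e^{ix}ye^{-ix}+e^{-ix}ye^{ix}\in\cH\qquad\mbox{for all }x,y\in\cH .
\]
\end{defi}

For $w\in L^0_h$, let $D_w$ be the selfadjoint generator of the unitary group $y\mapsto e^{isw}ye^{-isw}$ of $L^2$. The condition says that $\cos(D_x)\cH\subset\cH$ for $x\in\cH$. A bounded even real Borel function of $D_x$ belongs to the strongly closed real algebra generated by the operators $\cos(sD_x)$, $s\in\R$, which are selfadjoint on $L^2_h$. Hence, in a Lie triple system,
\begin{equation}\label{even}
P\phi(D_x)=\phi(D_x)P\quad\mbox{for $x\in\cH$ and $\phi$ bounded, even, real and Borel.}
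\end{equation}

\begin{rema}\label{closure}
Let $H\subset\A_h\cap L^2$ be any subspace such that $[x,[x,y]]\in H$ for $x,y\in H$, and let $\cH$ be its closure in $L^2$. The power series of the cosine shows that $\cos(D_x)y\in\cH$ for $x,y\in H$. By (F2) and (F3), $\cH$ is a Lie triple system. Conversely, if $x,y$ belong to a Lie triple system and $x$ is bounded, then so does $[x,[x,y]]$, as one sees by differentiating $\cos(sD_x)y$ twice.
\end{rema}

Mostow's proof of convexity, which is followed in \cite[Theorem 4.4]{al}, solves inside $H$ the equation
\[
\dot w=f(D_w)x,\qquad f(\lambda)=\tfrac\lambda2\coth\tfrac\lambda2,
\]
satisfied by $w_t=\ln(e^{tx/2}e^ze^{tx/2})$. For unbounded $w$ and $x$ the right side need not belong to $L^2$. We pass instead to the variable $\kappa(w)=\tanh(w/2)$, where the equation is given by the Riccati field
\[
V_x(k)=\tfrac12(x-kxk).
\]
Note that $\|V_x(k)\|_2\le\|x\|_2$ when $k$ is a contraction.

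\begin{lemm}\label{cayley}
Let $x,z,w\in L^2_h$.
\begin{enumerate}
\item[(a)] The curve $k_t=\kappa(\ln(e^{tx/2}e^ze^{tx/2}))$ is $C^1$ in $L^2$, and $\dot k_t=V_x(k_t)$.
\item[(b)] If $x=1_{[-N,N]}(D_w)x$ for some $N$, and $y=f(D_w)x$, then
\[
\kappa(w+ty)=\kappa(w)+tV_x(\kappa(w))+o(t)\quad\mbox{in }L^2 .
\]
\item[(c)] Let $(w_n)$ be a bounded sequence in a closed subspace $\cH\subset L^2_h$, and suppose that $\kappa(w_n)\to k$ in measure. Then $k=\kappa(v)$, with $v\in\cH$ and $\|v\|_2\le\liminf\|w_n\|_2$.
\end{enumerate}
\end{lemm}
\begin{proof}
(a) For bounded $x,z$ we have $k_t=1-2(1+a_t)^{-1}$, where $a_t=e^{tx/2}e^ze^{tx/2}$ satisfies $2\dot a_t=xa_t+a_tx$. Hence
\[
4\dot k_t=(1-k_t)x(1+k_t)+(1+k_t)x(1-k_t)=4V_x(k_t).
\]
By (F3), the identity $k_t=k_0+\int_0^tV_x(k_r)dr$ passes to the limit along truncations, and its integrand is continuous in $L^2$.

(b) We use the formulas
\begin{gather*}
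\kappa(w)=\int_\R\frac{e^{isw}-1}{i\sinh\pi s}\,ds,\\
e^{is(w+ty)}-e^{isw}=ist\int_0^1e^{irs(w+ty)}ye^{i(1-r)sw}dr .
\end{gather*}
Both hold in $L^2$: the first by functional calculus, and the second, which is Duhamel's formula, by truncation. By (F3) and dominated convergence, the derivative of $\kappa(w+ty)$ at $t=0$ is
\[
\int_\R\int_0^1e^{irsw}ye^{i(1-r)sw}\,dr\,\frac{s\,ds}{\sinh\pi s}.
\]
Consider the joint functional calculus of left and right multiplication by $w$, with variables $\lambda$ and $\mu$. The last expression is the function $(\kappa(\lambda)-\kappa(\mu))/(\lambda-\mu)$ applied to $y$, and $D_w$ is $\lambda-\mu$. The claim follows from the subtraction formula for $\tanh$:
\[
\frac{\kappa(\lambda)-\kappa(\mu)}{\lambda-\mu}\,f(\lambda-\mu)=\frac{1-\kappa(\lambda)\kappa(\mu)}{2}.
\]

(c) Take $g_N$ continuous on $\R$ with $g_N\circ\kappa=\chi_N$. Then $\chi_N(w_n)\to g_N(k)$ in measure, so $\|g_N(k)\|_2\le\liminf\|w_n\|_2$ for every $N$. Since $g_N(\pm1)=\pm N$, the contraction $k$ does not have the eigenvalues $\pm1$, and $v=\kappa^{-1}(k)$ satisfies the stated bound by monotone convergence. The supports of $w_n-\chi_N(w_n)$ and $v-\chi_N(v)$ have trace $O(N^{-2})$, uniformly in $n$. Therefore $w_n\to v$ in measure, hence weakly, and $v\in\cH$.
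\end{proof}

The field $V_x$ is in general not Lipschitz in $L^2$. To compare its integral curves with curves in $\kappa(\cH)$ we use a logarithmic functional, an idea taken from the estimates of G.~Crippa and C.~De Lellis \cite{cdl} for flows of Sobolev vector fields. We combine it with a classical tool for invariance problems, I.~Ekeland's principle \cite{eke}. It states that if $F$ is lower semicontinuous and bounded below on a complete metric space, $F(\xi_0)<\infty$ and $c>0$, then there is a point $\xi$ such that $F(\xi)\le F(\xi_0)$ and $F(\xi')\ge F(\xi)-c\,d(\xi,\xi')$ for all $\xi'$.

\begin{theo}\label{convex}
A set $M\subset\Sigma_2$ containing $1$ is closed and convex if and only if $M=e^{\cH}$ for a Lie triple system $\cH$. In that case $aba\in M$ for all $a,b\in M$.
\end{theo}
\begin{proof}
Let $M$ be closed and convex. It contains $a^t=\delta_{1,a}(t)$ and $aba=\delta_{b^{-1},a}(2)$ whenever it contains $a$ and $b$. So $\cH=\ln M$ is closed in $L^2_h$, is stable under real multiples, and contains $x+\Phi(x,z)$ for all $x,z\in\cH$. By Lemma \ref{key}(c) it contains $x+z=\lim_{t\to0}t^{-1}(tx+\Phi(tx,tz))$, and is a subspace. Then it also contains $S_x(z)=\lim_{t\to0}t^{-1}\Phi(x,tz)$. Now $S_x=\hat\nu(D_x)$, and $\hat\nu$ is even and injective on $[0,\infty)$. Thus $\cos(D_x)$ is a bounded Borel function of the selfadjoint operator $S_x$, and it preserves $\cH$.

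Conversely, let $\cH$ be a Lie triple system. Then $M=e^\cH$ is closed and stable under real powers. By the formula for the geodesics, it is enough to show that $e^{x/2}e^ze^{x/2}\in M$ for $x,z\in\cH$. With $k_t$ as in Lemma \ref{cayley}(a), this means $k_1\in\kappa(\cH)$.

Fix $\eps>0$ and let $\ell(\lambda)=\ln(1+\lambda^2/\eps^2)$. From $u/(1+u)\le\ln(1+u)$ we get
\begin{equation}\label{ell}
(\lambda^2+\eps^2)\,\ell'(\lambda)^2\le4\ell(\lambda).
\end{equation}
Since $\ell''\le2\eps^{-2}$, we have Klein's inequality
\begin{equation}\label{klein}
\tau(\ell(m'))\le\tau(\ell(m))+\tau(\ell'(m)(m'-m))+\eps^{-2}\|m'-m\|_2^2
\end{equation}
for $m,m'\in L^2_h$. (If $m=\sum\lambda_ip_i$ and $m'=\sum\mu_jq_j$ have finite spectrum, add the scalar inequalities for $(\lambda_i,\mu_j)\ne(0,0)$ with weights $\tau(p_iq_j)\ge0$. In general, approximate $m$ and $m'$ by step functions of themselves.)

Let $C=2+2\|x\|_2$. On $[0,1]\times L^2_h$, with the sum metric, define
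\[
F(t,k)=\bigl(1+\|w\|_2^2+\tau(\ell(k_t-k))\bigr)^{1/2}-Ct\qquad\mbox{if }k=\kappa(w),\ w\in\cH,
\]
and $F=+\infty$ elsewhere. This function is bounded below, and it is lower semicontinuous by Lemma \ref{cayley}(c), (F1) and (F2). Ekeland's principle gives a point $(t,k)$, with $k=\kappa(w)$ and $w\in\cH$, such that $F(t,k)\le F(0,k_0)=(1+\|z\|_2^2)^{1/2}$ and
\begin{equation}\label{ekeland}
F(t',k')\ge F(t,k)-C^{-1}\bigl(|t'-t|+\|k'-k\|_2\bigr)\quad\mbox{for all }(t',k').
\end{equation}

We claim that $t=1$. Suppose $t<1$. Choose $N$ so that $x'=1_{[-N,N]}(D_w)x$ satisfies $\|x-x'\|_2\le\eps$, and put $y=f(D_w)x'$. By (\ref{even}), $y\in\cH$. Since $D_ww=0$ and $f(0)=1$, we have $\tau(wy)=\tau(wx)$. Hence, as $s\to0^+$,
\[
\|w+sy\|_2^2\le\|w\|_2^2+2s\|x\|_2\|w\|_2+o(s).
\]
Put $m=k_t-k$ and $m_s=k_{t+s}-\kappa(w+sy)$. By Lemma \ref{cayley}, $m_s=m+s\dot m+o(s)$ in $L^2$, where
\[
\dot m=V_x(k_t)-V_{x'}(k)=V_{x-x'}(k)-\tfrac12(mxk_t+kxm).
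\]
Cyclicity of the trace and (\ref{ell}) give
\[
\tau(\ell'(m)\dot m)\le\eps\|\ell'(m)\|_2+\|x\|_2\|m\ell'(m)\|_2\le2(1+\|x\|_2)\,\tau(\ell(m))^{1/2}.
\]
By these estimates and (\ref{klein}), the square root in $F$ increases by at most $(1+2\|x\|_2)s+o(s)$ when we move to $(t+s,\kappa(w+sy))$. Therefore
\[
F(t+s,\kappa(w+sy))\le F(t,k)-s+o(s).
\]
The distance moved is at most $(1+\|x\|_2)s+o(s)=Cs/2+o(s)$. This contradicts (\ref{ekeland}), and the claim follows.

So for each $\eps>0$ there is $w_\eps\in\cH$ such that
\[
\|w_\eps\|_2^2+\tau\bigl(\ell(k_1-\kappa(w_\eps))\bigr)\le B,\qquad B=\bigl(C+(1+\|z\|_2^2)^{1/2}\bigr)^2 ,
\]
and $B$ does not depend on $\eps$. For $\eta>0$, the spectral projection of $|k_1-\kappa(w_\eps)|$ on $(\eta,\infty)$ has trace at most $B/\ln(1+\eta^2/\eps^2)$. Thus $\kappa(w_\eps)\to k_1$ in measure as $\eps\to0$, and Lemma \ref{cayley}(c) gives $k_1\in\kappa(\cH)$.
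\end{proof}

\section{Projections}

In this section $\cH$ is a Lie triple system, $\cH^\perp$ is its orthogonal complement in $L^2_h$, and $M=e^\cH$. Since $M$ is a closed convex subset of a complete CAT(0) space, each $a\in\Sigma_2$ has a unique nearest point $\Pi_M(a)\in M$, and $\Pi_M$ does not increase distances \cite[II.2.4]{bh}. The elements of $M$ act by isometries which map $M$ onto $M$, so
\begin{equation}\label{equiv}
\Pi_M(bab)=b\,\Pi_M(a)\,b,\qquad b\in M .
\end{equation}
We write $E(x,w)=e^{x/2}e^we^{x/2}$, and call $\Omega\subset L^2_h$ unitarily invariant if $u\Omega u^*=\Omega$ for every unitary $u\in\A$.

Part (a) below is obtained by minimizing the distance, as in \cite{mostow,lar,tum}. Part (c) resembles B.~Kostant's convexity theorem \cite{kos}, in which the nonlinear Iwasawa projection and its linearization have the same images.

\begin{theo}\label{main}
Let $\tau$ be semifinite and let $\cH\subset L^2_h$ be any Lie triple system.
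\begin{enumerate}
\item[(a)] $E:\cH\times\cH^\perp\to\Sigma_2$ is a homeomorphism, and $\Pi_M(E(x,w))=e^x$.
\item[(b)] If $e^z=E(x,w)$ with $x\in\cH$ and $w\in\cH^\perp$, then $x+w$ lies in the closed convex hull of the unitary orbit of $z$.
\item[(c)] If $\Omega\subset L^2_h$ is closed, convex (in the linear sense) and unitarily invariant, then
\[
\Pi_M(e^\Omega)=e^{P(\Omega)} .
\]
\end{enumerate}
\end{theo}
\begin{proof}
(a) We first show that $\Pi_M(e^w)=1$ if and only if $w\in\cH^\perp$. If $w\in\cH^\perp$ and $y\in\cH$, then $d_2(e^y,e^w)\ge\|y-w\|_2\ge\|w\|_2$ by (\ref{emi}), so $\Pi_M(e^w)=1$. Conversely, let $\Pi_M(e^w)=1$. For $y\in\cH$ and $t>0$, (\ref{dist}) and Lemma \ref{key}(a) give
\[
\|w\|_2^2\le\|\Phi(-ty,w)-ty\|_2^2\le\|w\|_2^2-2t\,\tau\bigl(y\,\Phi(-ty,w)\bigr)+t^2\|y\|_2^2 .
\]
Cancel $\|w\|_2^2$, divide by $t$ and let $t\to0$. We get $\tau(yw)\le0$ for all $y\in\cH$, so $w\in\cH^\perp$.

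Now let $z\in L^2_h$ and $x\in\cH$. The equation $e^z=E(x,w)$ has exactly one solution $w\in L^2_h$, which is given by
\begin{equation}\label{sum}
x+w=\Phi(-x,z).
\end{equation}
By (\ref{equiv}) and the previous paragraph, $w\in\cH^\perp$ if and only if $\Pi_M(e^z)=e^x$. Hence $E$ is bijective. Continuity in both directions follows from that of $\Phi$, $\Pi_M$, $\exp$ and $\ln$.

(b) This is (\ref{sum}) together with Lemma \ref{key}(a).

(c) If $z\in\Omega$, then $x+w\in\Omega$ by (b), so $x=P(x+w)\in P(\Omega)$. For the other inclusion take $r\in\Omega$, and put
\[
x=Pr,\qquad z=1_{\{0\}}(D_x)r=\lim_{n\to\infty}S_{nx}(r).
\]
The limit holds in $L^2$ because $\hat\nu(n\lambda)\to1_{\{0\}}(\lambda)$ boundedly. Each $S_{nx}(r)$ is an average of unitary conjugates of $r$, so $z\in\Omega$. By (\ref{even}), $Pz=1_{\{0\}}(D_x)x=x$. Moreover $z$ commutes with every $e^{isx}$. Therefore $e^z=E(x,z-x)$ with $z-x\in\cH^\perp$, and $\Pi_M(e^z)=e^x$.
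\end{proof}

\begin{coro}\label{group}
Every $g\in G_2$ has a unique factorization $g=e^xe^wu$ with $x\in\cH$, $w\in\cH^\perp$ and $u\in\A$ unitary.
\end{coro}
\begin{proof}
The operator $e^{-w}e^{-x}g$ is unitary exactly when $gg^*=E(2x,2w)$.
\end{proof}

\begin{coro}\label{sharp}
Write $e^z=E(x(z),w(z))$ as in the theorem, and let $1\le p,q\le\infty$. Then, as equalities in $[0,\infty]$,
\[
\sup_z\frac{\|x(z)\|_q}{\|z\|_p}=\sup_z\frac{\|Pz\|_q}{\|z\|_p},\qquad
\sup_z\frac{\|w(z)\|_q}{\|z\|_p}=\sup_z\frac{\|z-Pz\|_q}{\|z\|_p},
\]
where $z$ runs over the nonzero elements of $L^2_h\cap L^p$.
\end{coro}
\begin{proof}
The element $r=x(z)+w(z)$ satisfies $\|r\|_p\le\|z\|_p$, $x(z)=Pr$ and $w(z)=r-Pr$. This bounds the left sides by the right sides. As $t\to0$ we have $x(tz)\to0$, so $t^{-1}(x(tz)+w(tz))\to z$ in $L^2$ by (\ref{sum}) and Lemma \ref{key}(c). Thus $t^{-1}x(tz)\to Pz$ and $t^{-1}w(tz)\to z-Pz$ in $L^2$, and (F1) gives the reverse inequalities.
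\end{proof}

For the rest of this section $\tau$ is finite. If $p\ge2$, put $\cH_p=\cH\cap L^p$ and $\cH_p^\perp=\cH^\perp\cap L^p$. If $1\le p<2$, let $\cH_p$ and $\cH_p^\perp$ be the closures of $\cH$ and $\cH^\perp$ in $L^p$.

\begin{theo}\label{lp}
Let $\tau$ be finite and $2\le p\le\infty$. Then $\Pi_M(\Sigma_p)=e^{P(L^p_h)}$, and the following are equivalent.
\begin{enumerate}
\item[(i)] $P$ restricts to a bounded operator on $L^p_h$; that is, $L^p_h=\cH_p\oplus\cH_p^\perp$.
\item[(ii)] $\Pi_M(\Sigma_p)\subset\Sigma_p$.
\item[(iii)] $E:\cH_p\times\cH_p^\perp\to\Sigma_p$ is bijective.
\item[(iv)] Every $g\in G_p$ is uniquely of the form $e^xe^wu$ with $x\in\cH_p$, $w\in\cH_p^\perp$ and $u$ unitary.
\end{enumerate}
If they hold and $p<\infty$, the map in (iii) is a homeomorphism.
\end{theo}
\begin{proof}
By (F1), the closed balls of $L^p_h$ centered at $0$ are closed in $L^2$. Applying Theorem \ref{main}(c) to them gives the first assertion. With the closed graph theorem, it shows that (i) and (ii) are equivalent. If $z\in L^p$ then $x(z)+w(z)\in L^p$, so (ii) and (iii) are equivalent. The equivalence with (iv) is proved as in Corollary \ref{group}.

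Let $p<\infty$. The map $E$ is continuous because $\ln E(x,w)=x+\Phi(x,w)$. If $z_n\to z$ in $L^p$, then $x(z_n)\to x(z)$ in $L^2$, hence in measure. By (\ref{sum}) and Lemma \ref{key}(b), $x(z_n)+w(z_n)\to x(z)+w(z)$ in $L^p$. Now apply $P$ and $1-P$.
\end{proof}

The case $p=\infty$ gives an independent proof of \cite[Theorem 5.4]{al}, together with its converse and the optimal estimates.

\begin{coro}\label{nec}
Let $\tau$ be finite, and let $H\subset\A_h$ be a norm closed subspace such that $[x,[x,y]]\in H$ for $x,y\in H$. Every point of $\Sigma$ has a $d_2$-nearest point in $e^H$ if and only if $H$ has an orthogonal supplement in $\A_h$. In that case the factors in (\ref{fact}) satisfy
\[
\|x\|_\infty\le\|P\|\,\|z\|_\infty,\qquad\|w\|_\infty\le\|1-P\|\,\|z\|_\infty,
\]
where the norms of $P$ and $1-P$ are taken on $\A_h$. Both constants are best possible.
\end{coro}
\begin{proof}
Let $\cH$ be the closure of $H$, as in Remark \ref{closure}. Since $e^H$ is dense in $M$, a point $a$ has a nearest point in $e^H$ exactly when $\Pi_M(a)\in e^H$. By Theorem \ref{lp} this happens for all $a\in\Sigma$ if and only if $P(\A_h)\subset H$, which is the existence of the supplement. The estimates are Corollary \ref{sharp}.
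\end{proof}

\begin{rema}
Let $\A=\bigotimes_{n\ge1}M_2(\mathbb C)$ be the hyperfinite factor, and let $H$ be the closed span of the selfadjoint trace zero matrices of the individual tensor factors. The elements of $\cH$ are distributed as Rademacher series. By Khintchine's inequality, condition (i) of Theorem \ref{lp} holds for all $2\le p<\infty$. It fails for $p=\infty$: if $y_n$ is the sum of the copies of ${\rm diag}(1,-1)$ in the first $n$ factors, then $\|P(\sgn y_n)\|_\infty=\|y_n\|_1\to\infty$.
\end{rema}

When $p<2$, the elements of $\Sigma_p$ need not belong to $\Sigma_2$, and Theorem \ref{main} does not apply to them. If $P$ is contractive, they can be reached by a dissipativity argument of the kind used in \cite{pr,cl1}. This covers $\cH=L^2(\mathcal B)_h$ for any von Neumann subalgebra $\mathcal B\subset\A$.

\begin{prop}\label{contr}
Let $\tau$ be finite, and suppose that $\|Pz\|_\infty\le\|z\|_\infty$ for $z\in\A_h$. For every $1\le p<\infty$, the map $E:\cH_p\times\cH_p^\perp\to\Sigma_p$ is a homeomorphism, and $E(x,w)\mapsto e^x$ is contractive for $d_p$.
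\end{prop}
\begin{proof}
By duality $P$ is contractive for $\|\cdot\|_1$. So for $c>0$ it does not increase the quantity
\[
\tau((|z|-c)_+)=\min\{\|z-b\|_1:b\in\A_h,\ \|b\|_\infty\le c\}.
\]
Integrating against $c^{p-2}dc$ shows that $P$ is contractive for $\|\cdot\|_p$ when $p>1$ as well. In particular $\cH_\infty$ and $\cH_\infty^\perp$ are dense in $\cH_p$ and $\cH_p^\perp$.

Let $a,b\in\Sigma$. We claim that $d_p(\Pi_M(a),\Pi_M(b))\le d_p(a,b)$. By Theorem \ref{lp} and (\ref{equiv}) we may assume that $b=e^v$ and $a=e^z=E(x,w)$, with $x\in\cH_\infty$ and $v,w\in\cH_\infty^\perp$. Put $z_t=\ln E(tx,w)$. By (\ref{dlog}) and the partial fraction expansion of $f$,
\[
\dot z_t=f(D_{z_t})x=x+2\sum_{n\ge1}(x-K_{n,t}x),\qquad K_{n,t}=\Bigl(1+\frac{D_{z_t}^2}{4\pi^2n^2}\Bigr)^{-1}.
\]
Here $K_{n,t}=\pi n\int_\R e^{-2\pi n|s|}e^{isD_{z_t}}ds$ is a contraction of $L^p_h$, and the terms of the series are $O(n^{-2})$ in norm. Let $\varphi$ be a real functional of norm one on $L^p_h$ with $\varphi(x)=\|x\|_p$. Then $\varphi(P(x-K_{n,t}x))\ge0$, so $\varphi(P\dot z_t)\ge\|x\|_p$. Since $Pz_0=0$, integration gives $\|Pz\|_p\ge\|x\|_p$. The claim follows:
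\[
d_p(a,b)\ge\|z-v\|_p\ge\|Pz\|_p\ge\|x\|_p=d_p(\Pi_M(a),\Pi_M(b)).
\]
Thus $\Pi_M|_\Sigma$ extends to a contraction of $\Sigma_p$. By (\ref{sum}), the map $e^z\mapsto(x(z),w(z))$ extends continuously from $\Sigma$ to a map $\Sigma_p\to\cH_p\times\cH_p^\perp$. Its two compositions with $E$ are the identity on dense sets, hence everywhere.
\end{proof}

\section{Counterexamples}

Suppose that $\tau$ is finite and $H$ has an orthogonal supplement in $\A_h$. By duality and interpolation, $P$ is then bounded on $L^p_h$ for all $1\le p\le\infty$. One might expect Theorem \ref{lp} to extend to $p<2$, and $E$ to be a homeomorphism for $p=\infty$, as it is in \cite{pr,cl1}. Both expectations are false.

\begin{theo}\label{counter}
For every $\eta>0$ there are a von Neumann algebra $\A$ with a finite trace and a commutative Lie triple system $\cH$, with $\|P\|\le1+\eta$ on $\A_h$, such that:
\begin{enumerate}
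\item[(a)] $\Pi_M:\Sigma\to\Sigma$ is not continuous in the operator norm;
\item[(b)] for every $1\le p<2$, the map $E:\cH_p\times\cH_p^\perp\to\Sigma_p$ is not injective;
\item[(c)] for every $1\le p<2$, this map is not surjective.
\end{enumerate}
\end{theo}

We first describe the construction. Let $\sigma=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ and $\sigma'=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, and call $\frac12{\rm tr}(\sigma z)$ the $\sigma$-coefficient of a matrix $z$. For $t\in\R$ and $h\ge0$,
\[
e^{t\sigma/2}e^{h\sigma'}e^{t\sigma/2}=\cosh h\cosh t+(\cosh h\sinh t)\,\sigma+(\sinh h)\,\sigma' .
\]
The $\sigma$-coefficient of the logarithm of this matrix is $\psi_h(t)=\theta\coth\theta\,\tanh t$, where $\theta\ge0$ and $\cosh\theta=\cosh h\cosh t$. It is continuous in $(h,t)$, odd in $t$, and
\begin{equation}\label{psi}
|\psi_h(t)-t|\le h,\qquad\psi_h(t)\ge h\tanh t\quad(t\ge0).
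\end{equation}
The first inequality comes from Lemma \ref{key}(a), and the second from $\theta\ge h$.

We use two choices of a probability space $(Y,\mu)$ and an operator $U$ on its functions:
\begin{itemize}
\item[(A)] $Y$ is a point and $U=1$.
\item[(B)] $Y=\{-1,1\}^{\mathbb N}$ with the uniform product measure, and $(Ug)(\omega)=\omega_0\,g(\omega')$, where $\omega=(\omega_0,\omega_1,\dots)$ and $\omega'=(\omega_1,\omega_2,\dots)$.
\end{itemize}
In both cases $U$ and $U^*$ are contractions of $L^1(Y)$ and $L^\infty(Y)$. Fix an integer $\rho\ge2$, and let $X=\{0,1,2,\dots\}\times Y$, with the measure $\rho^{-2n}\mu$ on $\{n\}\times Y$. A real function on $X$ is a sequence $c=(c_n)$ of functions on $Y$. Define an operator $\Delta$ and its adjoint by
\[
(\Delta c)_n=\rho^{-1}Uc_{n+1}-c_n,\qquad(\Delta^*\beta)_n=\rho\,U^*\beta_{n-1}-\beta_n\qquad(\beta_{-1}=0).
\]
Both have norm at most $1+\rho$ on $L^\infty(X)$, hence on every $L^p(X)$. Choose $0<\eps\le1/5$ such that $\gamma=\eps(1+\rho)\le\eta/(1+\eta)$, and set
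\[
\A=L^\infty(X\sqcup X)\otimes M_2(\mathbb C),\qquad\cH=\{(c,\eps\Delta c)\,\sigma:c\in L^2(X,\R)\},
\]
with the product trace. The elements of $\cH$ commute, so it is a Lie triple system. If $z$ has $\sigma$-coefficient $(\alpha,\beta)$, then
\begin{equation}\label{P}
Pz=(c,\eps\Delta c)\,\sigma,\qquad c=(1+\eps^2\Delta^*\Delta)^{-1}(\alpha+\eps\Delta^*\beta).
\end{equation}
By the Neumann series, $P$ is bounded on every $L^p_h$, with range $\cH_p$ and kernel $\cH_p^\perp$. On $\A_h$ its norm is at most $(1+\gamma)/(1-\gamma^2)\le1+\eta$. The kernel is described by $\alpha=-\eps\Delta^*\beta$.

Given real functions $r,s,h\in L^p(X)$ with $h\ge0$, consider
\[
a=e^{(r,s)\sigma/2}\,e^{(0,h)\sigma'}\,e^{(r,s)\sigma/2}\in\Sigma_p .
\]
For $x=(c,\eps\Delta c)\sigma$, the $\sigma$-coefficient of $\ln(e^{-x/2}ae^{-x/2})$ is $(r-c,\psi_h(s-\eps\Delta c))$. So the preimages of $a$ in $\cH_p\times\cH_p^\perp$ correspond exactly to the solutions $c\in L^p(X,\R)$ of
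\begin{equation}\label{system}
c-r=-\eps\Delta^*\beta,\qquad\mbox{where }\ \beta=\psi_h(\eps\Delta c-s).
\end{equation}

\begin{proof}[Proof of Theorem \ref{counter}]
Take the direct sum of the above algebras and systems over all $\rho\ge2$ and both choices (A) and (B), rescaling the traces so that their sum is a state. The maps $P$ and $E$ act on each summand separately, so it suffices to exhibit each phenomenon in one summand. Put
\[
K=5\eps^{-2},\qquad\lambda=8\rho .
\]
In (b) and (c), given $p<2$, we take $\rho$ so large that $\lambda^p<\rho^2$. Then the sequence $(\lambda^n)$ belongs to $L^p(X)$.

\smallskip

(a) Use (A), with $h=K$, $s=0$ and $r=(t,0,0,\dots)$. The element $a=a_t\in\Sigma$ is norm continuous in $t$, and $\Pi_M(a_0)=1$. We show that $x=\ln\Pi_M(a_t)$ has norm greater than $1$ whenever $t\ne0$.

Suppose $\|x\|_\infty\le1$. Then $|c|\le1$, $|\eps\Delta c|\le1$ and $\beta$ is bounded. By (\ref{psi}), $|\beta|\ge\frac K2|\eps\Delta c|$. Also $\|\Delta c\|_\infty\ge\frac12\|c\|_\infty$, because $\rho\ge2$. Hence
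\[
\eps\|\beta\|_\infty\ge\tfrac54\|c\|_\infty .
\]
For $n\ge1$, (\ref{system}) reads $\rho\beta_{n-1}=\beta_n-c_n/\eps$, which gives $\eps\|\beta\|_\infty\le\|c\|_\infty$. Therefore $c=\beta=0$, and the equation for $n=0$ gives $t=0$.

\smallskip

(b) Use (A), with $r=s=0$. Then $c=0$ solves (\ref{system}) for every $h$. Now put
\[
c_n=\lambda^n,\qquad\beta_n=\eps^{-1}\lambda^n\sum_{j=0}^n8^{-j}.
\]
Then $c=-\eps\Delta^*\beta$, and $\eps(\Delta c)_n=7\eps\lambda^n\le\beta_n$. By (\ref{psi}) and continuity in $h$, there is $h_n\ge0$ with $\psi_{h_n}(7\eps\lambda^n)=\beta_n$, and $h_n\le\beta_n/\tanh(7\eps)$. Thus $h\in L^p(X)$, and for this $h$ we have a second solution $c\in L^p(X)$.

\smallskip

(c) Use (B), with $r=0$, $s_n=-5\lambda^n$ and $h_n=K\lambda^n$. We show that (\ref{system}) has no solution even in $L^1(X)$. Suppose $c$ is one. By (\ref{psi}), $\beta\in L^1(X)$ and
\[
|(1+\eps^2\Delta\Delta^*)\beta|=|\beta-\eps\Delta c|\le h+|s|,
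\]
where $h_n+|s_n|=K(1+\eps^2)\lambda^n$. For the norm $\sup_n\lambda^{-n}\|\beta_n\|_\infty$, the operators $\Delta$ and $\Delta^*$ are bounded by $9$ and $9/8$. The Neumann series of $(1+\eps^2\Delta\Delta^*)^{-1}$ therefore converges for this norm as well as on $L^1$, and
\[
\|\beta_n\|_\infty\le\frac{1+\eps^2}{1-81\eps^2/8}\,K\lambda^n\le2K\lambda^n .
\]
Write $\beta_n=K\lambda^nB_n$, $c_n=K\eps\lambda^nC_n$ and $Z_n=1+8UC_{n+1}$. Then
\[
|C_n-B_n|=\tfrac18|U^*B_{n-1}|\le\tfrac14,\qquad(\eps\Delta c-s)_n=5\lambda^n(Z_n-C_n).
\]
At a point where $Z_n\ge1$ and $C_n<1/2$, (\ref{psi}) would give $B_n\ge\tanh(5/2)>3/4$, and then $C_n>1/2$. The same argument applies with opposite signs. So, almost everywhere,
\begin{equation}\label{signs}
Z_n\ge1\ \Rightarrow\ C_n\ge\tfrac12,\qquad Z_n\le-1\ \Rightarrow\ C_n\le-\tfrac12 .
\end{equation}
Let $N_n=\{|C_n|<1/2\}\subset Y$. For almost every $\omega\in N_n$ we have $|Z_n(\omega)|<1$, that is, $-1/4<\omega_0C_{n+1}(\omega')<0$. Then $\omega'\in N_{n+1}$, and $\omega_0$ is determined by $\omega'$. Hence $\mu(N_n)\le\frac12\mu(N_{n+1})$ for all $n$, and every $N_n$ is null.

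It follows that $|8UC_{n+1}|\ge4$ almost everywhere, and (\ref{signs}) gives $\sgn C_n=U(\sgn C_{n+1})$. Iterating,
\[
\sgn C_0(\omega)=\omega_0\omega_1\cdots\omega_n\,\sgn C_{n+1}(\omega_{n+1},\omega_{n+2},\dots).
\]
Thus $\sgn C_0$ is orthogonal to every function of $\omega_0,\dots,\omega_{n-1}$, for every $n$. So it vanishes almost everywhere, which contradicts $\mu(N_0)=0$.
\end{proof}

\begin{rema}
The proof of (c) also works for $\rho=1/8$, $\lambda=1$ and small $\eps$. The trace is then infinite and $a\in\Sigma$. Formula (\ref{P}) defines a normal projection of $\A_h$, whose norm tends to $1$ as $\eps\to0$. Running the argument in $L^\infty(X)$ shows that $a$ has no factorization (\ref{fact}) along the range and the kernel of this projection. So for infinite traces the condition $z\in L^2$ in Theorem \ref{main} cannot be replaced by $z\in\A$, even when a supplement exists.
\end{rema}

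\end{document}
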